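# Stable Halos in a Pattern Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newell and Venkataramani proposed that a target defect in a stripe pattern can play the part of a galactic dark halo. Their halo is known only in the weak-field approximation, and their action is unstable. We couple the same pattern energy to khronometric gravity, which gives the pattern a rest frame, and prove three results at small coupling. (i) The full nonlinear equations have a regular, self-gravitating target whose rotation speed tends to a constant given in closed form. (ii) The original halo bends light half as much as ordinary matter with the same rotation speed; one additional coupling brings this ratio arbitrarily close to one. (iii) The baryon-free halo is linearly stable against all finite-energy perturbations, radial or not, including those of the metric.

**Résumé. Halos stables dans un univers de structures.** Newell et Venkataramani ont proposé qu'un défaut en cible d'une structure en bandes joue le rôle d'un halo de matière noire, mais leur action est instable. Nous couplons la même énergie à la gravitation khronométrique. À faible couplage, nous démontrons l'existence d'un halo exact à courbe de rotation asymptotiquement plate, calculons la déviation de la lumière et établissons la stabilité linéaire du halo sans baryons.

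---

The purpose of this essay is to show that a pattern defect can be a stable galactic halo. The idea that it might be a halo at all belongs to Newell and Venkataramani [1,2]. Stripes with phase $\psi$ and preferred wavenumber $k_0$ have a universal averaged energy, the regularized Cross–Newell energy

$$E=\rho_0c^2\int\Big[(|\nabla\psi|^2-1)^2+k_0^{-2}(\Delta\psi)^2\Big]d^3x .\tag{1}$$

The layers of a spherical target have curvature $2/r$, so the energy inside radius $r$ grows linearly. In [2], the energy (1) was made Lorentz invariant and the far field of the flat-space target was inserted into the linearized Einstein equations. The result was a flat rotation curve. The same authors later computed the profile numerically, coupled it to baryons, and developed a phenomenology of disk and elliptical galaxies [3,4]. To our knowledge, this is where the theory stands.

Two difficulties remain. The first is the Ostrogradski instability, which was noted in [2] and set aside by considering only stationary states. In Appendix A we show that it afflicts *every* local Lorentz-invariant action for the phase alone whose static energy is (1). Growth rates reach $ck_0$, an e-folding time of $10^4$ years when $k_0^{-1}=3$ kpc. A rest frame is therefore needed, and [3] lists a Hořava-type completion as work to be done.

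The second difficulty concerns light. The papers [3,4] use a metric with a single potential, which presupposes that light and stars respond to the same mass. But the $r^{-2}$ part of the stress tensor in [2] is purely a radial pressure, and pressure affects the two differently [5]. Observed lensing speeds agree with rotation speeds [6].

We address both difficulties with one action. Set $c=k_0=1$ and $\kappa=16\pi G\rho_0/(c^2k_0^2)$. Let $N$, $N^i$, $h_{ij}$ and $K_{ij}$ be the lapse, shift, spatial metric and extrinsic curvature of a preferred slicing. Let $D$ and $R$ be the connection and scalar curvature of $h$, and put $a_i=D_i\ln N$. We take

$$S=\frac1{16\pi G}\int N\sqrt h\,\Big\{K_{ij}K^{ij}-\lambda K^2+R+\alpha|\mathbf a|^2+\kappa\Big[\frac{|D\sigma|^2}{N^2}-W-\Theta^2\Big]\Big\}\,d^3x\,dt ,\tag{2}$$

$$\sigma=\partial_t\psi-N^iD_i\psi,\qquad W=(|D\psi|^2-1)^2,\qquad \Theta=D^iD_i\psi-b\,a^iD_i\psi .$$

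Baryons and light couple minimally to the spacetime metric. The first four terms are khronometric gravity, the low-energy limit of Hořava's theory [7,8]. Only first time derivatives occur, and for static fields in flat space the pattern terms reduce to (1).

The constant $b$ lets gravity give the layers a spontaneous curvature, much as an electric field does in a flexoelectric liquid crystal [9]. To first order it adds $2b\rho_0\nabla\cdot(\Delta\psi\,\nabla\psi)$ to the mass density. Where $|\nabla\psi|=1$, this is $4b\rho_0$ times the Gaussian curvature of the layers. Since $\Box\psi=D^iD_i\psi+a^iD_i\psi$ for static fields, the choice $b=-1$, $\alpha=0$ gives exactly the static equations of [2], with the sign for which the energy (1) is positive.

Throughout, $b\ge-1$ and

$$\varepsilon=\kappa(2+b),\qquad \eta=\kappa(2+b)^2 .$$

We model the baryons as stars on circular orbits, with zero radial pressure and density $16\pi G\rho_B=\varepsilon\mu(r)$. Here $\mu\ge0$ is any fixed smooth profile of compact support.

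**Theorem 1 (the halo).** *There is $\eta_0>0$, depending only on $\mu$, with the following property. For $0<\eta\le\eta_0$ and $0\le\alpha\le1$, the field equations have a static, spherically symmetric target solution with a regular centre and no horizon. It is unique near the flat-space target. Its squared circular speed $v^2(r)$ is positive for $r>0$ and tends to*

$$v_\infty^2=\frac{2\kappa(2+b)}{2-\alpha+\kappa b(2+b)} .\tag{3}$$

*As the impact parameter tends to infinity, the deflection of light tends to*

$$2\pi v_\infty^2\Big[1-\frac{2-\alpha}{4(2+b)}+O(v_\infty^2)\Big].\tag{4}$$

An isothermal sphere of ordinary matter deflects light by $2\pi v_\infty^2$. For the original model, (3) is $2\kappa/(2-\kappa)$, whose leading term is the value found in [4], and the bracket in (4) is $1/2$ to leading order. For large $b$ the bracket approaches one. The proof is in Appendix B, together with the whole rotation curve to leading order.

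**Theorem 2 (stability).** *There is an absolute constant $\eta_0>0$ with the following property. Suppose that*

$$0<\eta\le\eta_0,\qquad 2\kappa b^2<\alpha\le1,\qquad \varepsilon/\eta_0\le\lambda-1\le1 .\tag{5}$$

*Then the halo with $\mu=0$ is linearly stable. On all finite-energy perturbations that obey the linearized lapse and shift constraints, the conserved energy is coercive modulo changes of spatial coordinates and constant shifts of $\psi$. In particular, there is no finite-energy ghost or growing mode in any multipole.*

For any $b\ge-1$, $\alpha\in(0,1]$ and $\lambda\in(1,2]$, the conditions (5) hold when $\kappa$ is small enough. Appendix C gives the precise inequality and its proof.

In flat space, the gradient of the target is the Ginzburg–Landau hedgehog, whose stability is well understood [10–12]. That does not settle the gravitating problem. The halo is not asymptotically flat, and its lapse grows as a power of $r$. Moreover, the stiff compression term in (1) couples to the metric without derivatives, so it is not a small perturbation at large distances. The main step of the proof shows that this term can be weakened by a factor $r^{-2}$ far from the core without losing coercivity. Gravity then becomes a uniformly small perturbation.

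Related ideas have appeared elsewhere. Kiselev obtained flat rotation curves from a higher-derivative condensate [13]. Gravitational polarization as a substitute for dark matter is Blanchet's idea [14], and Blanchet and Skordis obtain MOND from a preferred slicing [15]. The far-field solid angle deficit of our halo resembles that of a global monopole [16].

The limits of the result should be kept in view. The stability is linear and excludes perturbations of baryons. We do not derive the Tully–Fisher relation: as in [3], the coupling must be assigned galaxy by galaxy. Nor have we computed $\eta_0$. For orientation, $v_\infty=220$ km/s and $b=10$ give $\eta\approx6.5\times10^{-6}$ and a lensing ratio of $0.96$, and (5) then asks for $\alpha\gtrsim10^{-5}$. Solar System bounds on pure khronometric gravity allow such a value only near $\lambda-1=\alpha$ [17]. We do not claim that Theorem 2 reaches this point, although the explicit conditions for planar stripes in Appendix A hold there.

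## Appendix A: Stripes with and without a rest frame

We begin with the obstruction.

**Proposition 1.** *Consider a Poincaré-invariant action on Minkowski space whose Lagrangian depends only on finitely many derivatives of $\psi$. Suppose it reduces to $-E$ for static fields. Then perturbations $e^{i(\mathbf p\cdot\mathbf x-\omega t)}$ of the stripes $\psi=z$ obey*

$$\omega^2=|\mathbf p|^2\pm2ip_z .\tag{A.1}$$

*Proof.* The linearized operator has constant coefficients and is invariant under Lorentz transformations of $(t,x,y)$. Its symbol is therefore a polynomial in $p_z$ and $p_x^2+p_y^2-\omega^2$, and so is determined by its values at $\omega=0$. There, by (1), it is proportional to $|\mathbf p|^4+4p_z^2$. Hence the symbol is proportional to $(|\mathbf p|^2-\omega^2)^2+4p_z^2$. ∎

For $\mathbf p$ along $z$, the growth rate is approximately $\sqrt{|\mathbf p|}$ for long waves and tends to $1$ for short ones. The instability thus occurs within the long-wave regime for which (1) is intended.

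We turn to (2). Its static, baryon-free solutions are the critical points of

$$F=\int N\sqrt h\,\big[-R-\alpha|\mathbf a|^2+\kappa(W+\Theta^2)\big]d^3x .$$

Perturb such a solution to lapse $N(1+n)$, shift $\beta$, metric $h+\gamma$ and phase $\psi+\phi$. The quadratic action is proportional to $\int(\mathcal T-\mathcal V)dt$, where $\mathcal V(n,\gamma,\phi)$ is the second-order part of $F$ and

$$\mathcal T=\int\frac{\sqrt h}{N}\big[\mathsf K_{ij}\mathsf K^{ij}-\lambda\mathsf K^2+\kappa|D\sigma|^2\big],\qquad \mathsf K_{ij}=\tfrac12(\dot\gamma-\mathcal L_\beta h)_{ij},\quad \sigma=\dot\phi-\beta\cdot D\psi .\tag{A.2}$$

The constraints say that $\mathcal T$ is stationary in $\beta$ and that $\mathcal V$ is stationary in $n$. The conserved energy is $\mathcal T+\mathcal V$. We use three facts about these forms, both here and in Appendix C.

*First,* the part of $\mathcal V$ quadratic in $n$ is

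$$-\int N\sqrt h\,\big[\alpha|Dn|^2-\kappa b^2(D\psi\cdot Dn)^2\big].\tag{A.3}$$

When this is negative, the lapse constraint selects the maximum of $\mathcal V$ over $n$. Any trial value of $n$ then gives a lower bound.

*Second,* in flat space we may use the standard gauge $\gamma_{ij}=\gamma^{TT}_{ij}-2\Psi\delta_{ij}$, with $\gamma^{TT}$ transverse and traceless [18]. The gravitational part of $\mathcal V$ is then

$$\mathcal V_g=\int\Big[\tfrac14|\nabla\gamma^{TT}|^2-2|\nabla\Psi|^2+4\nabla n\cdot\nabla\Psi-\alpha|\nabla n|^2\Big].\tag{A.4}$$

At $n=\Psi$ its integrand is $\tfrac14|\nabla\gamma^{TT}|^2+(2-\alpha)|\nabla\Psi|^2$.

*Third,* for a Fourier component with unit direction $\mathbf e$, put $J_j=(\mathsf K_{ij}-\lambda\mathsf K\delta_{ij})e_i$. The longitudinal entry of $\mathsf K_{ij}$ is $\lambda\mathsf K+J_\parallel$, and its transverse trace is $(1-\lambda)\mathsf K-J_\parallel$. Completing the square gives

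$$|\mathsf K_{ij}|^2-\lambda|\mathsf K|^2=|\mathsf K^{TT}|^2+2|J_\perp|^2+\frac{3\lambda-1}{2(\lambda-1)}\big|(\lambda-1)\mathsf K+J_\parallel\big|^2-\frac{|J_\parallel|^2}{\lambda-1}.\tag{A.5}$$

**Proposition 2.** *Suppose $\kappa b^2<\alpha<2$ and $0<\kappa<\lambda-1$. Then the stripes $\psi=z$ in Minkowski space, with gravity included, have positive kinetic and potential energy at every nonzero wavevector.*

*Proof.* The shift constraint gives $|J|=\kappa|\mathbf p||\sigma|$. By (A.5), $\mathcal T$ is a sum of squares plus at least $\kappa\big(1-\frac{\kappa}{\lambda-1}\big)\int|\nabla\sigma|^2$. Next,

$$\mathcal V=\mathcal V_g+\kappa\int\big[(2\phi_z-\gamma_{zz})^2+(\Delta\phi-\Psi_z-bn_z)^2\big].$$

The form (A.3) is negative, and the trial value $n=\Psi$ makes $\mathcal V$ positive definite. ∎

As $\kappa\to0$, the phase mode obeys $\omega^2=|\mathbf p|^2+4p_z^2/|\mathbf p|^2$ in place of (A.1). Since $\gamma^{TT}$ enters the pattern terms only undifferentiated, short gravitational waves on the stripes travel at the speed of light.

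## Appendix B: A self-gravitating target as a dark halo

We now prove Theorem 1. Write $h=e^2dx^2+r(x)^2d\Omega^2$ and $u=\psi_x/e$. After an integration by parts,

$$-\frac F{4\pi}=\int\Big[2N\Big(e+\frac{r_x^2}e\Big)+\frac{4rr_xN_x}e+\frac{\alpha r^2N_x^2}{Ne}-\kappa Ner^2(W+\Theta^2)\Big]dx,$$

where $e\Theta=u_x+2ur_x/r-buN_x/N$. Varying $u$ gives the phase equation integrated once; the constant of integration vanishes at a regular centre. We may then vary $e$ and $N$ at fixed $u$.

Now take $x=r$, and put $y=1/e$, $m=1-y^2$ and $a=yN'/N$. Including the baryons, the equations are

$$y\Theta'+(1+b)a\Theta=2u(u^2-1),\qquad \Theta=y(u'+2u/r)-bau,\tag{B.1}$$

$$4rya+\alpha r^2a^2=2m+\kappa r^2(\Theta^2-W),\tag{B.2}$$

$$2(rm)'=\alpha\big[2y(r^2a)'+r^2a^2\big]+\kappa\big[r^2(W+\Theta^2)+2by(r^2\Theta u)'+2br^2a\Theta u\big]+\varepsilon r^2\mu .\tag{B.3}$$

The circular speed is $v^2=rN'/N=ra/y$. Conservation of the baryonic stress fixes its tangential pressure as $\rho_Bv^2/2$. The angular equation then follows from invariance under changes of $x$.

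In flat space, (B.1) is the hedgehog equation

$$U''+\frac2rU'-\frac2{r^2}U=2U(U^2-1),\qquad U(0)=0,\quad U(\infty)=1 .\tag{B.4}$$

It has a unique solution. This solution has $U/r$ smooth and even, $U'>0$ on $[0,\infty)$, and $1-U=O(r^{-2})$ [11,19]. Differentiating (B.4) shows that $P_0=U'$ satisfies

$$-P_0''-\frac2rP_0'+\Big[\frac4{r^2}+2(3U^2-1)\Big]P_0=\frac{4U}{r^3},\tag{B.5}$$

so $U'=O(r^{-3})$ by comparison. We write $\theta_0=U'+2U/r$, $W_0=(1-U^2)^2$ and $\langle r\rangle=(1+r^2)^{1/2}$.

*Existence.* To keep the estimates uniform in $b$, put $\tau=1/(2+b)$ and

$$u=U+w,\qquad m=\tau Z,\qquad a=\tau A .$$

Divide (B.2) and (B.3) by $\tau$. We have $ba=(1-2\tau)A$, $\kappa/\tau=\eta\tau$, $\kappa b/\tau=\eta(1-2\tau)$ and $\varepsilon/\tau=\eta$. The system therefore depends smoothly on $\eta$ and on $(\alpha,\tau)$ in the compact square $[0,1]^2$.

We use the Banach spaces with norms

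$$\|w\|=\sup\Big[\frac{\langle r\rangle^3}r\Big(|w|+\big|(w'+2w/r)'\big|\Big)+\langle r\rangle^2|w'|\Big],\qquad \|Z\|=\sup\frac{\langle r\rangle^2}{r^2}\big(|Z|+r|Z'|\big),$$

and measure $rA$ in the same norm as $Z$. On bounded sets,

$$\Theta=O(\langle r\rangle^{-1}),\qquad \Theta'=O(r\langle r\rangle^{-3}),\qquad W,\ W'=O(\langle r\rangle^{-4}).$$

It follows term by term that the three equations define a smooth map near $(w,Z,A)=0$. Its components take values in the continuous functions that are $O(r\langle r\rangle^{-3})$, in the space of $Z$, and in the continuous functions that are $O(r^2\langle r\rangle^{-2})$, respectively. The map vanishes at the origin when $\eta=0$.

There the linearization is triangular. The gravitational equations are

$$4rA-2Z=f_2,\qquad 2(rZ)'-2\alpha(r^2A)'=f_3 .$$

They give $(2-\alpha)(rZ)'=f_3+\frac\alpha2(rf_2)'$, which one integration solves uniquely and boundedly.

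It remains to invert $\mathcal Lw=-(w'+2w/r)'+2(3U^2-1)w$. Since $\mathcal LU=4U^3$,

$$\mathcal L(Uz)=U\mathcal Mz,\qquad \mathcal Mz=-z''-2\Big(\frac1r+\frac{U'}U\Big)z'+4U^2z .$$

The operator $\mathcal M$ is a radial elliptic operator on $\mathbb R^5$ with smooth coefficients, and it obeys the maximum principle. For $\bar z=(r_1^2+r^2)^{-1}$,

$$\mathcal M\bar z\ge\bar z\big[(6-8r^2\bar z)\bar z+4U^2\big].$$

The bracket is at least $r_1^{-2}$ for $r\le r_1$, and at least $4U(r_1)^2-r_1^{-2}$ for $r\ge r_1$. So for large $r_1$, $\mathcal M\bar z\ge c\bar z$ with $c>0$.

Solving on expanding balls with this barrier shows that, for each $f=O(r\langle r\rangle^{-3})$, the equation $\mathcal Lw=f$ has exactly one solution of the same order. The equation itself bounds $(w'+2w/r)'$, and interpolation bounds $w'$.

The implicit function theorem now gives a locally unique solution with $(w,Z,A)=O(\eta)$, uniformly in $\alpha$ and $\tau$. We normalize $N(0)=1$. The metric is $C^{1,1}$ at the centre, so the curvature is bounded. For $r>0$ the system can be solved for its highest derivatives, so the solution is smooth there. Since $y=1+O(\varepsilon)$ and $N>0$, there is no horizon.

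*The rotation curve.* Expand (B.2) and (B.3) to first order, integrate the second, and eliminate $m$. This gives

$$v^2=\frac1{1-\alpha/2}\Big[\frac{GM_B(r)}r+\frac\kappa4\Gamma_b(r)\Big]+O(\varepsilon\eta)\frac{r^2}{\langle r\rangle^2},\tag{B.6}$$

$$\Gamma_b=\frac1r\int_0^rx^2(W_0+\theta_0^2)\,dx+r^2(\theta_0^2-W_0)+2br\theta_0U ,$$

where $M_B(r)=4\pi\int_0^r\rho_Bx^2dx$.

To see that the halo attracts at every radius, note that (B.4) gives $(\theta_0^2-W_0)'=-8U^2(1-U^2)/r<0$. Thus $\theta_0^2-W_0$ is positive, and it is asymptotic to $4/r^2$. Since $\int_0^rx^2\theta_0\,dx=r^2U$, the Cauchy–Schwarz inequality gives $\int_0^rx^2\theta_0^2\,dx\ge3rU^2$. As $W_0$ decreases, $\int_0^rx^2W_0\,dx\ge r^3W_0/3$. Therefore

$$\Gamma_b\ge\tfrac13(r\theta_0-3U)^2+\tfrac23r^2(\theta_0^2-W_0)+2(1+b)r\theta_0U\ge c\,(2+b)\frac{r^2}{\langle r\rangle^2}.$$

For small $\eta$ this dominates the error in (B.6), so $v^2>0$.

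*The exact limit.* Let $r_j\to\infty$. The functions $m(r_jr)$ and $v^2(r_jr)$ are $O(\varepsilon)$ and are uniformly Lipschitz in $\ln r$. A subsequence converges locally uniformly on $(0,\infty)$, with derivatives converging weakly, to functions $m$ and $V$. These solve (B.2) and (B.3) with $u=1$, $W=\mu=0$, $a=yV/r$ and $\Theta=y(2-bV)/r$.

Equation (B.2) becomes

$$2m=y^2\big[4V+\alpha V^2-\kappa(2-bV)^2\big].\tag{B.7}$$

It determines $V(m)$, with $dV/dm=\frac12+O(\eta)$. Equation (B.3) then becomes the autonomous equation $(2-\alpha+O(\eta))\,rm'=-g(m)$, where

$$g=2m-y^2\big[\alpha(2V+V^2)+\kappa(2-bV)^2+2\kappa b(1+V)(2-bV)\big].$$

Since $g'=2-\alpha+O(\eta)>0$, the function $g$ has at most one zero in the range considered. A solution that stays in this range for all $\ln r\in\mathbb R$ is monotone between zeros of $g$, and so is constant. All subsequences therefore have the same limit, which proves that $y\to y_\infty$ and $v^2\to s$.

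Combining $g=0$ with (B.7) gives

$$(2-\alpha)s=\kappa(2+b)(2-bs),\qquad y_\infty^{-2}=1+2s+\tfrac\alpha2s^2-\tfrac\kappa2(2-bs)^2 .\tag{B.8}$$

The first relation is (3).

*Lensing.* Along a light ray, let $\zeta$ be $r/N$ divided by its value at closest approach. Then $d\ln\zeta=(1-v^2)\,d\ln r$, and the deflection is exactly

$$2\int_1^\infty\Big[\frac1{y(1-v^2)}-1\Big]\frac{d\zeta}{\zeta\sqrt{\zeta^2-1}} .\tag{B.9}$$

By dominated convergence, as the impact parameter grows this tends to

$$\pi\Big[\frac1{y_\infty(1-s)}-1\Big]=\pi\Big[2s-\frac\kappa4(2-bs)^2+O(s^2)\Big].$$

The first relation in (B.8) gives $\frac\kappa4(2-bs)^2=\frac{(2-\alpha)s}{2(2+b)}+O(s^2)$, and (4) follows. ∎

More is true. By (B.2), the bracket in (B.9) equals $2v^2+O(\kappa+\varepsilon^2)$ at all radii, while pressureless matter in weak-field general relativity gives $2v^2$. At every impact parameter, the halo therefore lenses like ordinary matter with the same rotation curve, up to an error $v_\infty^2\,O\big((2+b)^{-1}+v_\infty^2\big)$.

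## Appendix C: Stability of the halo

We now prove Theorem 2. In this appendix $r$ is proper distance from the centre, and we use the associated Cartesian coordinates. The bounds of Appendix B, together with $U'=O(r^{-3})$, give

$$|\nabla^j(h_{ik}-\delta_{ik})|\le C\varepsilon\langle r\rangle^{-j},\qquad |\nabla^j\nabla\psi|\le C\langle r\rangle^{-j}\qquad(j=0,1,2),$$

$$|\nabla^j\ln N|\le C\varepsilon\langle r\rangle^{-j}\quad(j=1,2),\qquad |u-U|\le C\eta\langle r\rangle^{-2},\qquad |u'|\le C\langle r\rangle^{-2}.\tag{C.1}$$

All constants $c$, $C$ below are absolute.

A hat denotes multiplication by $N^{1/2}$, and $\|\cdot\|$ is the $L^2$ norm. Define

$$\|f\|_{\mathcal H^1}^2=\int\Big(|\nabla f|^2+\frac{f^2}{\langle r\rangle^2}\Big),\qquad \|f\|_{\mathcal H^2}^2=\int\Big(|\nabla^2f|^2+\frac{|\nabla f|^2}{\langle r\rangle^2}+\frac{f^2}{\langle r\rangle^4}\Big).$$

Test functions are dense in both spaces. By Hardy's inequality, the first norm is equivalent to $\|\nabla f\|$.

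Let $X_1=2u\phi_r-u^2\gamma_{rr}$ be the first variation of $|D\psi|^2$. A perturbation has *finite energy* if $\hat n,\hat\gamma\in\mathcal H^1$, $\hat\phi\in\mathcal H^2$, and $\hat X_1$, $N^{-1/2}\mathsf K_{ij}$ and $N^{-1/2}\nabla\sigma$ lie in $L^2$. We show that, in the gauge (C.7) below and under the constraints,

$$\mathcal T+\mathcal V\ge c\Big[(\lambda-1)\|N^{-1/2}\mathsf K_{ij}\|^2+\kappa\|N^{-1/2}\nabla\sigma\|^2+\|\hat\gamma\|_{\mathcal H^1}^2+\kappa\|\hat\phi\|_{\mathcal H^2}^2\Big].\tag{C.2}$$

*The weakened compression term.* Put $\chi_L=\min(1,L^2/r^2)$ and

$$B_L(\phi)=\int\big[(\Delta\phi)^2-2(1-U^2)|\nabla\phi|^2+4\chi_LU^2\phi_r^2\big].$$

For $L=\infty$ this is the second variation of (1) at the target.

**Lemma.** *There are $L\ge1$ and $c>0$ such that $B_L(\phi)\ge c\|\phi\|_{\mathcal H^2}^2$ for every $\phi\in\mathcal H^2$ whose $\ell=0$ and $\ell=1$ harmonics vanish on $r=1$.*

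The harmonic decomposition and the factorization by positive solutions are standard for the hedgehog [10,12]. What we add is the finite value of $L$.

*Proof.* Let $I=\int|\nabla\phi|^2\langle r\rangle^{-2}$. Since $\|\Delta\phi\|=\|\nabla^2\phi\|$ and $1-U^2\le C\langle r\rangle^{-2}$,

$$\|\nabla^2\phi\|^2+4\int\chi_LU^2\phi_r^2\le B_L+CI .\tag{C.3}$$

The Poincaré inequality in the unit ball and Hardy's inequality along rays give $\int\phi^2\langle r\rangle^{-4}\le CI$. It is therefore enough to prove $B_L\ge cI$, which we do one spherical harmonic at a time.

Let $\phi=f(r)Y_\ell$, $\Lambda=\ell(\ell+1)$, $P=f'$ and $Q=f/r$. Then

$$B_L=\int_0^\infty\Big\{P'^2+\Lambda Q'^2+\frac{(\Lambda+2)P^2-4\Lambda PQ+\Lambda^2Q^2}{r^2}-2(1-U^2)(P^2+\Lambda Q^2)+4\chi_LU^2P^2\Big\}r^2dr .$$

For a radial function $g$, (B.4) gives

$$\int\Big[g'^2+\frac{2g^2}{r^2}-2(1-U^2)g^2\Big]r^2dr=\int U^2\big((g/U)'\big)^2r^2dr\ge\frac14\int g^2dr .$$

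The last step follows from $(rU^2)'\ge U^2$, an integration by parts, and the Cauchy–Schwarz inequality. Applying this to $P$ and to $Q$, we find

$$B_L\ge\frac14\int(P^2+\Lambda Q^2)\,dr+\Lambda\int\big[(P-2Q)^2+(\Lambda-6)Q^2\big]dr .$$

Thus $B_L\ge I/4$ for every $\ell\ne1$ and every $L$.

For $\ell=1$, the positive pair $(P_0,Q_0)=(U',U/r)$ solves the Euler–Lagrange equations of $B_\infty$, by (B.4) and (B.5). Put $P=P_0p$ and $Q=Q_0z$, so that $z=f/U$. Then

$$B_\infty=\int\Big[P_0^2p'^2+2Q_0^2z'^2+\frac{4P_0Q_0}{r^2}(p-z)^2\Big]r^2dr\ge2\int U^2z'^2dr .\tag{C.4}$$

We derive these identities for functions supported in a compact part of $(0,\infty)$. The resulting inequalities extend by cutoffs and Fatou's lemma. By (C.4), $B_\infty\le0$ and $f(1)=0$ force $f=0$.

Suppose no $L$ and $c$ work for $\ell=1$. Then there are $\phi_j$ with $I(\phi_j)=1$, $f_j(1)=0$ and $B_j(\phi_j)\le1/j$. By (C.3), they are bounded in $\mathcal H^2$, and $\int_1^\infty\min(r^2,j^2)f_j'^2\,dr\le C$. For $1\le r_*\le j$, it follows that $|f_j(r_*)|\le C$ and

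$$\int_{r_*}^\infty f_j'^2dr\le\frac C{r_*^2},\qquad \int_{r_*}^\infty\frac{f_j^2}{r^2}dr\le4\int_{r_*}^\infty f_j'^2dr+\frac{2f_j(r_*)^2}{r_*}\le\frac C{r_*}.$$

The tails of $I(\phi_j)$ are therefore uniformly small. By Rellich's theorem, a subsequence converges weakly in $\mathcal H^2$ and strongly in the seminorm $I^{1/2}$. Its limit $\phi$ has $I(\phi)=1$ and $f(1)=0$. Lower semicontinuity gives $B_L(\phi)\le0$ for each $L$, and hence $B_\infty(\phi)\le0$. This contradicts (C.4). ∎

*Comparison with flat space.* Fix $L$ as in the lemma, and put

$$\mathcal N^2=\|\hat n\|_{\mathcal H^1}^2+\|\hat\gamma\|_{\mathcal H^1}^2+\kappa\|\hat\phi\|_{\mathcal H^2}^2 .$$

Integrate $N\sqrt hR$ by parts once. Apart from $W$, the integrand of $F$ is then quadratic in the first derivatives of $N$, $h$ and $\nabla\psi$. On the background these derivatives, taken logarithmically for $N$, are $O(\langle r\rangle^{-1})$, while $u^2-1=O(\langle r\rangle^{-2})$.

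Consequently, every term of $\mathcal V$ except $\kappa\int\sqrt h\,\hat X_1^2$ is $N$ times a bounded coefficient times two factors. Each factor has the form $\nabla\zeta$ or $\zeta/\langle r\rangle$, with $\zeta$ a component of $(n,\gamma,\nabla\phi)$. Moving $N^{1/2}$ through the derivatives produces relative errors $O(\varepsilon)$ in the norms above. By (C.1), and because $|b||\mathbf a|\le C\eta/\langle r\rangle$, the coefficients have the following sizes.

- The gravitational terms differ from the flat form $\mathcal V_g(\hat n,\hat\gamma)$ by $O(\varepsilon)$.
- The terms quadratic in $\phi$ differ from $\kappa\int[(\Delta\hat\phi)^2-2(1-U^2)|\nabla\hat\phi|^2]$ by $O(\kappa\eta)$.
- The terms coupling $\phi$ to $(n,\gamma)$ are $O(\varepsilon)$. They contribute $O(\varepsilon/\sqrt\kappa)\mathcal N^2=O(\sqrt\eta)\mathcal N^2$.
- The pattern terms in $(n,\gamma)$ alone are $O(\eta)$.

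In the remaining term we insert $\chi_L\le1$ and use $\hat X_1=2u\hat\phi_r-ua\hat\phi-u^2\hat\gamma_{rr}$. Since $\chi_L\le2L^2\langle r\rangle^{-2}$,

$$\kappa\int\sqrt h\,\hat X_1^2\ge4\kappa\int\chi_LU^2\hat\phi_r^2-C\sqrt\eta\,\mathcal N^2 .\tag{C.5}$$

Altogether,

$$\mathcal V\ge\mathcal V_g(\hat n,\hat\gamma)+\kappa B_L(\hat\phi)-C\sqrt\eta\,\mathcal N^2 .\tag{C.6}$$

*The gauge.* Since the halo is a critical point of $F$, the form $\mathcal V$ is unchanged by

$$(n,\gamma,\phi)\mapsto(n+\xi\cdot\mathbf a,\ \gamma+\mathcal L_\xi h,\ \phi+\xi\cdot\nabla\psi+\phi_0)$$

for compactly supported $\xi$ and constant $\phi_0$. By (C.1), this change is bounded from $\hat\xi\in\mathcal H^2$ into the finite-energy spaces. In particular, $\hat X_1$ changes by $\hat\xi\cdot\nabla u^2\in L^2$. Invariance therefore extends by density to all $\hat\xi\in\mathcal H^2$. The quantities $\mathsf K_{ij}$ and $\nabla\sigma$ are invariant when the shift is transformed as well.

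We impose

$$\partial_j\big(\hat\gamma_{ij}-\tfrac13\delta_{ij}\hat\gamma_{kk}\big)=0,\qquad \oint_{r=1}\hat\phi=0,\qquad \oint_{r=1}x_i\hat\phi=0 .\tag{C.7}$$

At $\eta=0$, the first condition is an equation for $\Delta\xi+\frac13\nabla(\nabla\cdot\xi)$. By Fourier transformation and Hardy's inequality, this operator maps $\mathcal H^2$ onto $L^2$, and its kernel consists of the constant vectors. A constant vector changes $\phi$ by $U\,\xi\cdot\mathbf x/r$, so the last four conditions fix it and $\phi_0$. The map from $(\hat\xi,\phi_0)$ to the left sides of (C.7) is thus an isomorphism onto $L^2\times\mathbb R^4$. By (C.1) it changes by $O(\eta)$ in operator norm, so (C.7) can be imposed uniquely.

*The potential energy.* In this gauge $\hat\gamma_{ij}=\gamma^{TT}_{ij}-2\Psi\delta_{ij}$. Since $u^2\le2$ and $\alpha>2\kappa b^2$, the form (A.3) is negative, and the constrained lapse maximizes $\mathcal V$. We insert the trial value $\hat n=\Psi$ in (C.6). Then (A.4) and the lemma give

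$$\mathcal V\ge(c-C\sqrt\eta)\big(\|\hat\gamma\|_{\mathcal H^1}^2+\kappa\|\hat\phi\|_{\mathcal H^2}^2\big).\tag{C.8}$$

*The kinetic energy.* The shift constraint states that, for every test field $\xi$,

$$\int\frac{\sqrt h}N\Big[(\mathsf K^{ij}-\lambda\mathsf Kh^{ij})D_i\xi_j+\kappa D\sigma\cdot D(\xi\cdot D\psi)\Big]=0 .$$

Put $k_1=\|N^{-1/2}\mathsf K_{ij}\|$ and $k_2=\|N^{-1/2}\nabla\sigma\|$, and form $J$ as in Appendix A from the Fourier transform of $N^{-1/2}\mathsf K_{ij}$. Test the constraint with $\xi=N^{1/2}\tilde\xi$. By (C.1) and Hardy's inequality, all terms other than the flat one are bounded by $C(\varepsilon k_1+\kappa k_2)\|\nabla\tilde\xi\|$. Hence $\|J\|\le C(\varepsilon k_1+\kappa k_2)$.

For $1<\lambda\le2$, the right side of (A.5) is at least $c(\lambda-1)|\mathsf K_{ij}|^2-C|J|^2/(\lambda-1)$. Therefore

$$\mathcal T\ge\Big[c(\lambda-1)-C\varepsilon-\frac{C\varepsilon^2}{\lambda-1}\Big]k_1^2+\kappa\Big[1-C\varepsilon-\frac{C\kappa}{\lambda-1}\Big]k_2^2 .\tag{C.9}$$

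By (5), $\kappa\le\varepsilon\le\eta_0(\lambda-1)$. For small $\eta_0$, (C.8) and (C.9) give (C.2).

For a solution with no energy flux from infinity, the left side of (C.2) is constant in time, so the right side stays bounded. An exponentially growing solution would have zero energy and would therefore be pure gauge. This proves Theorem 2. ∎

The target of [2] has thus become an exact solution of a theory in which it is stable and can lens almost like ordinary matter. Several questions remain. Is it nonlinearly stable, and does it remain stable with a live disk? Is $\eta_0$ large enough to meet Solar System and pulsar bounds? Can a local mechanism set $\kappa$ from the baryonic mass, and so produce the scaling relations of [3,4]?
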